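\documentclass{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{tikz}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\interval}{\mathbb{I}}
\newcommand{\sh}{\mathfrak{sh}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sms}{\smallsmile}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Degenerating the diagonal]{Degenerating the diagonal:\\ a short proof of the flow comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Geometric cochains, cup product, Serre diagonal, logistic flow, transversality}

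\begin{abstract}
Friedman, Medina-Mardones, and Sinha showed that the logistic flow of a cubulated closed manifold eventually turns the fiber product of geometric cochains into the cubical cup product. We give a short proof by moving the diagonal instead of the cochains. One polynomial equation in each coordinate describes both the graph of the flow and, at infinite time, the Serre diagonal. The theorem then follows from compactness and the Implicit Function Theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{S: intro}

Products in cohomology come from diagonals. The intersection of two submanifolds $W$ and $V$ of $M$ is the locus where $W \times V$ meets the diagonal of $M \times M$, and the cup product of two cellular cochains is their value on a cellular approximation of that diagonal. To compare the two products on cochains, one can thus try to deform the first diagonal into the second.

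For a cubulated manifold, Friedman, Medina-Mardones, and Sinha \cite{FMS} obtained such a comparison by deforming the cochains. Their geometric cochains, developed in \cite{Lip14, FMS-foundations}, are represented by co-oriented maps from manifolds with corners and are multiplied by fiber product. Counting the intersections of such a map $W \to M$ with cubes gives a cubical cochain $\cI(W)$. This count is not multiplicative, but it becomes so after the two factors are pushed in opposite directions by the logistic flow $\f_t$ of the cubulation.

\begin{theorem}[{\cite[Theorem 1.1]{FMS}}] \label{T: main}
Let $W$ and $V$ be compact co-oriented manifolds with corners over a cubulated closed manifold $M$, of codimensions $|W|$ and $|V|$, and assume both are transverse to the cubulation. The following hold for all large $t$.
\begin{enumerate}
\item $\f_t(W)$ is transverse to $\f_{-t}(V)$, and
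\[
\cI\big(\f_t(W) \times_M \f_{-t}(V)\big) = \cI\big(\f_t(W)\big) \sms \cI\big(\f_{-t}(V)\big).
\]
\item $\f_{-t}(W)$ is transverse to $\f_t(V)$, and
\[
\cI\big(\f_{-t}(W) \times_M \f_t(V)\big) = (-1)^{|W||V|}\, \cI\big(\f_t(V)\big) \sms \cI\big(\f_{-t}(W)\big).
\]
\end{enumerate}
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.2]
\draw[gray!50] (0,0) rectangle (1,1);
\foreach \s in {1, 0.25, 0.05}
  \draw[domain=0:1, samples=120, variable=\x] plot ({\x}, {\x/(\x+\s*(1-\x))});
\draw[very thick, blue] (0,0) -- (0,1) -- (1,1);
\draw[very thick, red] (0.35,0.6) -- (0.35,1.1) node[above] {$W \times V$};
\node[blue, left] at (0,0.8) {$\Gamma_0$};
\node[below right] at (0.55,0.55) {$\Gamma_1$};
\end{tikzpicture}
\caption{The curves $\Gamma_s$ for an edge. Here $W$ is a point of the edge, and $V$ is an interval which misses $W$ and covers the terminal vertex. The product $W \times V$ misses the diagonal $\Gamma_1$, but it crosses $\Gamma_0$ and hence every nearby $\Gamma_s$.}
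\label{F: family}
\end{figure}

We give a new proof, illustrated in Figure~\ref{F: family}, in which $W$ and $V$ stay fixed. Two points $x$ and $y$ of a cube satisfy $\f_t(x) = \f_{-t}(y)$ exactly when
\[
x_i(1-y_i) = s\,(1-x_i)\,y_i \quad \text{for all } i, \qquad \text{where } s = e^{-2t}.
\]
The solution set $\Gamma_s$ makes sense at $s=0$, where it is the union of the cells of the Serre diagonal. The hypotheses make $W \times V$ transverse to these cells, and its intersection number with them is the cup product. We need only check that both facts persist for small $s>0$.

The only earlier proof we know is the original one.\footnote{Our references to \cite{FMS} are to the arXiv version of June 2021.} It obtains transversality by an induction over terminal faces, using estimates on ratios of Jacobian entries in upper and lower neighborhoods of faces. It then cuts $W$ and $V$ into graph-like pieces and remainders, and follows reciprocal pairs of pieces, non-reciprocal pairs, and remainders separately along the flow. Adding the parameter value $s=0$ makes the induction, the estimates, and the case analysis unnecessary. In their place we use once that spanning a vector space is an open condition, and once that a nondegenerate zero survives perturbation. From \cite{FMS} we take only definitions and sign conventions.

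The ideas behind this approach have precedents. The closest is the work of Harvey and Lawson \cite[Theorem 3.3]{HL01}, who show that the graphs of a suitable gradient flow converge, as currents, to a sum of products of unstable and stable manifolds. They too compactify time by an exponential parameter. Parameterizing a graph by some coordinates of its source and the complementary coordinates of its target, as we do in Section~\ref{S: count}, is a device from Shilnikov's study of saddles \cite{Shi67}; see also the proof of \cite[Lemma 3.5]{HL01}. Fulton and Sturmfels \cite{FS97} compute cup products on toric varieties by degenerating the diagonal, and our family is the non-negative real part of such a degeneration for $(\mathbb P^1)^n$. Cellular versions for polytopes are treated in \cite{LA22}, and cubical cup products are obtained from shifted dual cells in \cite{CT21}. Finally, our openness argument is modeled on the stability of transversality to a Whitney (a)-regular stratification, for which see \cite{Tro79}. We do not invoke any of these results.

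Sections~\ref{S: cubical} and~\ref{S: geometric} recall the two kinds of cochains. Section~\ref{S: flow} introduces the flow and the family $\Gamma_s$. There we also note that the flow can fail to be differentiable across faces, and we explain how the theorem is to be read in that case, which our proof also covers. The proof itself is in Section~\ref{S: comparison}.

\section{Cubical cochains} \label{S: cubical}

Let $\interval^n = [0,1]^n$, and let $\e_1, \dots, \e_n$ be the standard basis of $\R^n$. A \textbf{face} of $\interval^n$ is obtained by setting some coordinates equal to $0$ or $1$. The other coordinates are \textbf{free}, and their order orients the face.

A smooth \textbf{cubulation} presents the closed manifold $M$ as a finite complex of \textbf{cubes}. Each cube $E$ is the image of a smooth injective \textbf{characteristic map} $\iota \colon \interval^n \to M$, whose restrictions to faces are the characteristic maps of the faces of $E$. We identify $E$ with $\interval^n$. We write $\iota_*$ for the derivative of $\iota$ or of $\iota \times \iota$, and $T_xE$ for $\iota_*(\R^n) \subseteq T_xM$.

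A vertex $v \in \{0,1\}^n$ determines two faces of complementary dimensions,
\[
v^- = \{x \mid x_i = 0 \text{ whenever } v_i = 0\}, \qquad
v^+ = \{y \mid y_i = 1 \text{ whenever } v_i = 1\}.
\]
The \textbf{shuffle sign} $\sh(v)$ is the sign of the permutation which lists the free coordinates of $v^-$ and then those of $v^+$, each in increasing order.

A \textbf{cubical cochain} of degree $k$ is an integer-valued function on cubes that vanishes outside dimension $k$. The cup product is dual to the \textbf{Serre diagonal}, the tensor power of the diagonal $[0,1] \mapsto [0] \otimes [0,1] + [0,1] \otimes [1]$ of the interval. Selecting the first summand where $v_i = 0$ and the second where $v_i=1$ produces $v^- \otimes v^+$, with Koszul sign $\sh(v)$. Thus
\begin{equation} \label{E: cup}
(\alpha \sms \beta)(E) = \sum_{v \in \{0,1\}^n} \sh(v)\, \alpha(v^-)\, \beta(v^+).
\end{equation}

\section{Geometric cochains} \label{S: geometric}

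\subsection{Manifolds over $M$}

A \textbf{manifold with corners over $M$} will mean a compact manifold $W$, locally modeled on $[0,\infty)^j \times \R^{d-j}$, together with a smooth co-oriented map $r_W \colon W \to M$. Its \textbf{codimension} is $|W| = \dim M - \dim W$. For $p \in W$, let
\[
L_p \subseteq T_{r_W(p)}M
\]
be the image under $Dr_W$ of the tangent space at $p$ to the corner stratum containing $p$.

We call $W$ and $V$ \textbf{transverse} if $L_p + L_q = T_zM$ whenever $r_W(p) = r_V(q) = z$. The set of such pairs $(p,q)$ is the \textbf{fiber product} $W \times_M V$. In the transverse case it is a manifold with corners, stratified by the fiber products of the strata \cite[Section 6]{Joy12}, so that $L_{(p,q)} = L_p \cap L_q$. We call $W$ \textbf{transverse to the cubulation} if
\begin{equation} \label{E: hypothesis}
L_p + T_xF = T_xM \quad \text{whenever $x = r_W(p)$ lies in a cube $F$.}
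\end{equation}

\begin{lemma} \label{L: dimension}
In the situation of \eqref{E: hypothesis} we have $\dim F \geq |W|$. If equality holds, then $p$ is an interior point of $W$ at which $r_W$ is an immersion, and $x$ is an interior point of $F$.
\end{lemma}

\begin{proof}
We have $\dim M \leq \dim L_p + \dim F \leq \dim W + \dim F$. Equality forces $\dim L_p = \dim W$, which is the claim about $p$. It also makes the proper faces of $F$ too small to contain $x$.
\end{proof}

\subsection{Intersection numbers} \label{S: signs}

We need co-orientations only near interior points $p$ at which $r_W$ is an immersion, and there a co-orientation is an orientation of the normal bundle. The map $r_W$ embeds a small open neighborhood $N_p$ of $p$ as the zero set of a submersion $g$ from an open subset of $M$ to a vector space of dimension $|W|$. We orient this vector space so that $Dg$ preserves the normal orientation, and call $g$ a \textbf{local equation} for $W$ on $N_p$. As usual, an orientation of the zero vector space is a sign.

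The co-orientation of a transverse fiber product lists the normal directions of the first factor before those of the second. In other words, if $g$ and $h$ are local equations for $W$ and $V$, then $(g,h)$ is one for $W \times_M V$.

Let $W$ be transverse to the cubulation and let $F$ be a cube of dimension $|W|$. By Lemma~\ref{L: dimension} there is a local equation $g$ near each $p \in r_W^{-1}(F)$, and by \eqref{E: hypothesis} the derivative of $g|_F$ at $r_W(p)$ is an isomorphism. Hence the compact set $r_W^{-1}(F)$ is discrete, and so finite. The \textbf{intersection homomorphism} is given by
\begin{equation} \label{E: count}
\cI(W)(F) = \sum_{p \in r_W^{-1}(F)} \sgn(p), \qquad \sgn(p) = \sgn D_{r_W(p)}(g|_F),
\end{equation}
where the sign of an isomorphism records whether it preserves orientation.

\section{The logistic flow} \label{S: flow}

\subsection{Flowing cochains} \label{S: regularity}

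The \textbf{logistic flow} on $\interval^n$ is generated by $\sum_i x_i(1-x_i)\e_i$. It acts on each coordinate by
\[
\f_t(x) = \frac{x}{x + e^{-t}(1-x)},
\]
a diffeomorphism of $[0,1]$ with positive derivative. Since $0$ and $1$ are fixed, these flows agree on common faces, and they define a flow $\f_t$ on $M$ preserving every cube.

By $\f_t(W)$ we mean $W$ with the map $\f_t \circ r_W$ and the transported co-orientation, whose local equations are the maps $g \circ \f_{-t}$. As $\f_t$ restricts to an orientation-preserving diffeomorphism of each cube, \eqref{E: count} gives
\begin{equation} \label{E: invariance}
\cI(\f_t(W)) = \cI(W).
\end{equation}
Likewise, suppose that $(p,q) \in \f_t(W) \times_M \f_{-t}(V)$ lies over a point $z$ of a cube $E$ of dimension $|W|+|V|$, and that $g$ and $h$ are local equations near $p$ and $q$. Then
\begin{equation} \label{E: product sign}
\sgn(p,q) = \sgn D_z\big( (g \circ \f_{-t},\ h \circ \f_t)|_E \big).
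\end{equation}

In \cite{FMS} the maps $\f_t$ are treated as diffeomorphisms of $M$. When they are, we prove Theorem~\ref{T: main} exactly as stated, including the transversality of the fiber product to the cubulation. But they need not be. If a cubulated circle has a vertex at which one smoothly embedded edge ends and another begins, the one-sided derivatives of $\f_t$ there are $e^{-t}$ and $e^t$.

For an arbitrary cubulation the theorem is read cube by cube. The signs above involve only derivatives along cubes, so they still define both sides of each identity. For transversality, put $K_p = \iota_*^{-1}(L_p) \subseteq \R^n$ for $p$ lying over an $n$-cube $E$. We say that $\f_t(W)$ and $\f_{-t}(V)$ are \textbf{transverse over $E$} if their pull-backs to $E$ are transverse, in the sense that
\[
D\f_t(K_p) + D\f_{-t}(K_q) = \R^n
\]
at every point $(p,q)$ of the fiber product over $E$. We prove this for all cubes, and we prove transversality in $M$ wherever the flow maps are local diffeomorphisms.

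\subsection{The graph at infinite time}

\begin{definition}
For $s \in [0,1]$, let $\Gamma_s \subseteq \interval^n \times \interval^n$ be the set of $(x,y)$ such that
\begin{equation} \label{E: family}
x_i(1-y_i) = s\,(1-x_i)\,y_i \qquad (i = 1, \dots, n).
\end{equation}
To $s$ and $(x,y) \in \Gamma_s$ we attach the vectors
\[
\tau_i = \big( (x_i + s(1-x_i))\,\e_i,\ (1-y_i+s y_i)\,\e_i \big) \in \R^n \oplus \R^n.
\]
\end{definition}

The vectors $\tau_i$ depend continuously on $(s,x,y)$, even at $s=0$.

\begin{lemma} \label{L: family}
\leavevmode
\begin{enumerate}
\item[(a)] If $s = e^{-2t}$, then $\Gamma_s = \{(\f_{-t}(z), \f_t(z)) \mid z \in \interval^n\}$ is the graph of $\f_{2t}$, and the $\tau_i$ span its tangent space.
\item[(b)] $\Gamma_0 = \bigcup_v v^- \times v^+$, and at each point of $\Gamma_0$ the $\tau_i$ span the tangent space of a product of faces $F \times F'$ containing that point.
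\end{enumerate}
\end{lemma}

\begin{proof}
For $s = e^{-2t}$, solving \eqref{E: family} gives $y_i = x_i/(x_i + s(1-x_i)) = \f_{2t}(x_i)$. Differentiating \eqref{E: family} gives $(1-y_i+sy_i)\,dx_i = (x_i+s(1-x_i))\,dy_i$, with both coefficients positive. This proves (a).

For $s=0$, the equations say that $x_i = 0$ or $y_i = 1$ for each $i$, which describes $\bigcup_v v^- \times v^+$. Accordingly, $\tau_i$ equals $(x_i\e_i, 0)$ if $x_i>0$, equals $(0,(1-y_i)\e_i)$ if $y_i<1$, and is zero otherwise. Take $F$ to be the face where the zero coordinates of $x$ are held at $0$, and $F'$ the face where the coordinates of $y$ equal to $1$ are held at $1$.
\end{proof}

\section{The comparison theorem} \label{S: comparison}

Let $W$ and $V$ be as in Theorem~\ref{T: main}. Fix a cube $E = \interval^n$, regard $\Gamma_s$ as a subset of $E \times E \subseteq M \times M$, and set
\[
Z = \big\{ (s,p,q) \in [0,1] \times W \times V \ \big|\ (r_W(p), r_V(q)) \in \Gamma_s \big\}.
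\]
Let $Z_s$ be the slice at $s$. For $s = e^{-2t}$, Lemma~\ref{L: family}(a) identifies $Z_s$ with the part of $\f_t(W) \times_M \f_{-t}(V)$ lying over $E$. The space $Z$ is compact, so $s$ is bounded away from zero on any closed subset missing $Z_0$. That is,
\begin{equation} \label{E: compact}
\text{every neighborhood of $Z_0$ in $Z$ contains $Z_s$ for all small $s$.}
\end{equation}

\subsection{Transversality}

\begin{proposition} \label{P: span}
For all small $s$ and all $(p,q) \in Z_s$, with $x = r_W(p)$ and $y = r_V(q)$,
\begin{equation} \label{E: span}
(L_p \oplus L_q) + \iota_* \operatorname{span}(\tau_1, \dots, \tau_n) = T_xM \oplus T_yM.
\end{equation}
\end{proposition}

\begin{proof}
On $Z_0$, the left side is $(L_p + T_xF) \oplus (L_q + T_yF')$ by Lemma~\ref{L: family}(b), so \eqref{E: span} holds by the hypothesis \eqref{E: hypothesis}.

In a corner chart centered at $p$, the coordinate vector fields along the stratum of $p$ are tangent to all nearby strata. Hence $L_p$ is spanned by vectors that extend continuously to vectors in $L_{p'}$ for $p'$ near $p$, and the same goes for $L_q$. The vectors $\iota_*\tau_i$ are continuous on $Z$. Since a spanning set still spans after a small perturbation, \eqref{E: span} holds on an open subset of $Z$. Now apply \eqref{E: compact}.
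\end{proof}

The transversality claims are linear algebra consequences of \eqref{E: span}.

\begin{corollary} \label{C: transverse}
For all large $t$, $\f_t(W)$ and $\f_{-t}(V)$ are transverse over $E$. At points over $E$ where the flow maps are local diffeomorphisms of $M$, they are also transverse in $M$, and their fiber product is transverse to $E$.
\end{corollary}

\begin{proof}
Let $s = e^{-2t}$ be small and $(p,q) \in Z_s$. Given $\xi \in \R^n$, use \eqref{E: span} and Lemma~\ref{L: family}(a) to write
\[
(\iota_*\xi, 0) = (a + \iota_*c,\ b + \iota_*D\f_{2t}(c)), \qquad a \in L_p,\ b \in L_q,\ c \in \R^n.
\]
Then $\xi - c \in K_p$ and $D\f_{2t}(c) \in K_q$, so $D\f_t(\xi) \in D\f_t(K_p) + D\f_{-t}(K_q)$. This is the first claim.

Now suppose $\f_t$ and $\f_{-t}$ are local diffeomorphisms of $M$ at $x$ and $y$ respectively. Put $z = \f_t(x) = \f_{-t}(y)$, $P = D\f_t(L_p)$, and $Q = D\f_{-t}(L_q)$. Applying $D\f_t \oplus D\f_{-t}$ to \eqref{E: span} shows that every element of $T_zM \oplus T_zM$ has the form $(a+c, b+c)$ with $a \in P$, $b \in Q$, and $c \in T_zE$. For the element $(\xi,0)$ this gives $\xi = a-b$, so $P+Q = T_zM$. For the element $(\xi,\xi)$ it gives $a=b$, so $(P \cap Q) + T_zE = T_zM$.
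\end{proof}

\subsection{The signed count} \label{S: count}

Assume now that $n = |W|+|V|$. Any $(p,q) \in Z_0$ lies over some $v^- \times v^+$, and Lemma~\ref{L: dimension} gives $\dim v^- \geq |W|$ and $\dim v^+ \geq |V|$. These dimensions add up to $n$, so both inequalities are equalities. By the same lemma, $r_W(p)$ and $r_V(q)$ are interior to $v^-$ and $v^+$, and in particular they determine $v$. Therefore $Z_0$ is the finite set
\begin{equation} \label{E: Z0}
Z_0 = \bigsqcup_{\dim v^- = |W|} r_W^{-1}(v^-) \times r_V^{-1}(v^+).
\end{equation}

\begin{proposition} \label{P: count}
For all small $s>0$ there is a bijection $Z_0 \to Z_s$ taking each point $(p,q)$ over $v^- \times v^+$ to a point of sign $\sh(v) \sgn(p) \sgn(q)$.
\end{proposition}

\begin{proof}
For each $(p,q) \in Z_0$ choose local equations $g$ for $W$ on $N_p$ and $h$ for $V$ on $N_q$, with the sets $N_p \times N_q$ pairwise disjoint. Fix one such point, lying over $v^- \times v^+$.

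We use as coordinates on $\Gamma_s$ the functions $u_i = x_i$ for $v_i=1$ and $u_i = y_i$ for $v_i=0$. For every $u \in (0,1)^n$ and every $s \in [0,1]$, the equations \eqref{E: family} have a unique solution $(x,y) = \gamma_s(u)$ with these coordinates, namely
\[
y_i = \frac{u_i}{u_i + s(1-u_i)} \quad \text{if } v_i = 1, \qquad
x_i = \frac{s u_i}{1-u_i+s u_i} \quad \text{if } v_i = 0.
\]
It is smooth in $(s,u)$, including at $s=0$. The map $\gamma_0$ parameterizes the interior of $v^- \times v^+$ by its free coordinates, so $(r_W(p), r_V(q)) = \gamma_0(u^0)$ for some $u^0 \in (0,1)^n$. For $(s,u)$ near $(0,u^0)$ define
\[
G_s(u) = (g \times h)(\gamma_s(u)).
\]
Then $G_0$ vanishes at $u^0$, and it is the shuffle of coordinates followed by $g|_{v^-} \times h|_{v^+}$. By \eqref{E: count}, its derivative at $u^0$ is an isomorphism of sign $\sh(v) \sgn(p) \sgn(q)$.

By the Implicit Function Theorem, $u^0$ has an open neighborhood $O$ in which $G_s$ has exactly one zero for each small $s \geq 0$, and the derivative at that zero has the same sign. So the open subset of $Z$ on which the point of $W \times V$ lies in $N_p \times N_q$ and its coordinates $u$ lie in $O$ meets each such $Z_s$ exactly once. As $(p,q)$ varies, these open subsets are disjoint and cover $Z_0$. By \eqref{E: compact} they cover $Z_s$ for small $s$, which gives the bijection.

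Finally, for $s = e^{-2t}$ we have $\gamma_s(u) = (\f_{-t}(z), \f_t(z))$, where $z_i = \f_t(u_i)$ if $v_i=1$ and $z_i = \f_{-t}(u_i)$ if $v_i=0$. The change of variables from $u$ to $z$ preserves orientation and turns $G_s$ into $(g \circ \f_{-t},\, h \circ \f_t)|_E$. Hence the sign of $DG_s$ at its zero is the sign \eqref{E: product sign} of the corresponding point of $Z_s$.
\end{proof}

\subsection{The proof of Theorem~\ref{T: main}}

There are finitely many cubes, so for all large $t$ Corollary~\ref{C: transverse} applies to every cube, and Proposition~\ref{P: count}, with $s = e^{-2t}$, applies to every cube $E$ of dimension $|W|+|V|$. The corollary gives the transversality in (1). The proposition, together with \eqref{E: Z0}, \eqref{E: count}, and \eqref{E: cup}, gives
\[
\cI\big(\f_t(W) \times_M \f_{-t}(V)\big)(E)
= \sum_v \sh(v)\, \cI(W)(v^-)\, \cI(V)(v^+)
= \big(\cI(W) \sms \cI(V)\big)(E).
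\]
By \eqref{E: invariance}, this is the identity in (1).

For (2), apply (1) to the pair $(V,W)$ and then exchange the factors of the fiber product. Transversality is unaffected. The exchange swaps the two components of the map in \eqref{E: product sign}, whose targets have dimensions $|V|$ and $|W|$, so it multiplies every sign by $(-1)^{|W||V|}$. \qed

\begin{thebibliography}{FMS26}

\bibitem[CT21]{CT21}
Y.-A. Chen and S. Tata, \emph{Higher cup products on hypercubic lattices: application to lattice models of topological phases}, arXiv:2106.05274.

\bibitem[FMS22]{FMS-foundations}
G. Friedman, A. M. Medina-Mardones, and D. Sinha, \emph{Foundations of geometric cohomology: from co-orientations to product structures}, arXiv:2212.07482.

\bibitem[FMS26]{FMS}
G. Friedman, A. M. Medina-Mardones, and D. Sinha, \emph{Flowing from intersection product to cup product}, J. Topol. Anal. \textbf{18} (2026), 479--522; arXiv:2106.05986.

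\bibitem[FS97]{FS97}
W. Fulton and B. Sturmfels, \emph{Intersection theory on toric varieties}, Topology \textbf{36} (1997), 335--353.

\bibitem[HL01]{HL01}
F. R. Harvey and H. B. Lawson, Jr., \emph{Finite volume flows and Morse theory}, Ann. of Math. (2) \textbf{153} (2001), 1--25.

\bibitem[Joy12]{Joy12}
D. Joyce, \emph{On manifolds with corners}, in Advances in Geometric Analysis, Adv. Lect. Math. \textbf{21}, International Press, 2012, 225--258.

\bibitem[LA22]{LA22}
G. Laplante-Anfossi, \emph{The diagonal of the operahedra}, Adv. Math. \textbf{405} (2022), 108494.

\bibitem[Lip14]{Lip14}
M. Lipyanskiy, \emph{Geometric homology}, arXiv:1409.1121.

\bibitem[Shi67]{Shi67}
L. P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR-Sb. \textbf{3} (1967), 353--371.

\bibitem[Tro79]{Tro79}
D. J. A. Trotman, \emph{Stability of transversality to a stratification implies Whitney (a)-regularity}, Invent. Math. \textbf{50} (1979), 273--277.

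\end{thebibliography}

\end{document}
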